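\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dn}{\delta_{\mathrm{neg}}}
\newcommand{\diam}{\operatorname{diam}}

\title{Lower and upper bounds for embedding negative type diversities into $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diversity assigns a non-negative value to each finite set of points, as a metric does to each pair. Wu, Bryant and Tupper showed that an $n$-point diversity of negative type can require distortion $\Omega(\sqrt{\log n})$ to embed into $L_1$, and asked for an upper bound. We show that the worst-case distortion is polynomial: it lies between $\Omega(n^{0.043})$ and $O(n^{7/36}\log^3 n)$. The lower bound comes from rearrangement on the sphere, and the upper bound from an inequality for Shannon entropy. We also find the exact worst-case distortion in terms of two other parameters. It is $k$ for finite subsets of the universal negative type diversity on $\R^k$, and $r-1$ when only sets of at most $r$ points have to be preserved.
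\end{abstract}

\section{Introduction}

A \emph{diversity} \cite{BT12} is a set $X$ with a non-negative function $\delta$ on its finite subsets, such that $\delta(A)=0$ exactly when $|A|\le1$, and
\[\delta(A\cup C)\le\delta(A\cup B)+\delta(B\cup C)\qquad\text{whenever } B\neq\emptyset.\]
Its \emph{induced metric} is $d(x,y)=\delta(\{x,y\})$. A finite diversity has \emph{negative type} \cite{WBT} if
\[\sum_{A,B\ne\emptyset}\mathbf{x}_A\mathbf{x}_B\,\delta(A\cup B)\le0\]
for every zero sum vector $\mathbf{x}$ indexed by the non-empty subsets of $X$. Wu, Bryant and Tupper \cite[Theorem 7]{WBT} proved that these are exactly the finite diversities which embed, for some $k$, into $\R^k$ with
\[\dn(A)=\sum_{i=1}^k\max_{a\in A}a_i-\min_{a\in A}\sum_{i=1}^k a_i .\]
The class has since been described in terms of the circumradius with respect to a simplex \cite{BHMT}, Minkowski linear functions \cite{BT24} and coverage functions \cite{BT26}.

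The $\ell_1$ diversity of $A\subseteq\R^k$ is $\sum_i(\max_{a\in A}a_i-\min_{a\in A}a_i)$, and a finite diversity is \emph{$L_1$-embeddable} if it embeds into such a space. The \emph{distortion} of $(X,\delta)$ is the least $c$ for which some $L_1$-embeddable $\delta_1$ satisfies $\delta\le\delta_1\le c\,\delta$. Bryant and Tupper \cite{BT14} showed that this quantity governs the gap between flows and cuts in hypergraphs. Let $D(n)$ be the supremum of the distortion over negative type diversities with at most $n$ points.

For metrics of negative type, the corresponding quantity is $\Theta(\sqrt{\log n})$ \cite{ALN,NY,CNR}. The main embedding theorem of \cite{WBT} is the matching estimate $D(n)=\Omega(\sqrt{\log n})$, and that paper leaves the upper bound as an open problem. As far as we know, the only published upper bound is the bound $O(n)$ that holds for all diversities \cite{BT14,JS}. We prove that
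\begin{equation}\label{eq:main}
n^{\gamma-o(1)}\le D(n)\le O\big(n^{7/36}\log^3n\big),\qquad \gamma=\frac{\ln(196/171)}{\ln(117/5)}=0.0432\ldots
\end{equation}
In particular, no polylogarithmic bound holds, even though the induced metrics are all $L_1$-embeddable \cite[Theorem 5]{WBT}. We do not determine the exact exponent.

Section~\ref{sec:sets} collects some facts about cuts and set systems. In Section~\ref{sec:dim} we measure distortion against the dimension $k$ and against the size $r$ of the sets to be preserved. The example of \cite{WBT} gives the lower bounds $\Omega(\sqrt k)$ and $\Omega(\sqrt r)$. We show that the true values are $k$ and $r-1$ (Theorem~\ref{thm:dim}).

The next two sections prove \eqref{eq:main}. In Section~\ref{sec:lower} we build a diversity from spherical caps (Theorem~\ref{thm:lower}). It exploits the difference between the typical and the largest distance of two points in a cap. Alon, Moitra and Sudakov \cite{AMS} used the same difference, for Euclidean balls, to construct dense graphs covered by large induced matchings. In Section~\ref{sec:upper} we prove the upper bound (Theorem~\ref{thm:upper}). Random partitions reduce it to a problem about trimming a family of sets, which we solve using linear programming duality and entropy.

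\section{Cuts and set systems}\label{sec:sets}

A subset $U\subseteq X$ \emph{splits} $A$ if $A$ meets both $U$ and $X\setminus U$. Let $\delta_U(A)$ be $1$ in that case and $0$ otherwise. For finite $X$, we call a non-negative combination of the functions $\delta_U$ a \emph{cut sum}. The cut sums form a closed convex cone, and a finite diversity is $L_1$-embeddable if and only if it is a cut sum \cite{BT14}. If $G_x$, $x\in X$, are sets in a finite measure space $(\Omega,\mu)$, then
\[A\mapsto\mu\Big(\bigcup_{x\in A}G_x\setminus\bigcap_{x\in A}G_x\Big)\]
is a cut sum, since each $\omega\in\Omega$ contributes the cut $\{x:\omega\in G_x\}$. Throughout, sets $A$ are non-empty and subsets of measure spaces are measurable.

By \cite[Lemma 6]{WBT}, appending the coordinate $-\sum_ia_i$ embeds $(\R^k,\dn)$ into the zero sum hyperplane of $\R^{k+1}$, where $\dn(A)=\sum_i\max_{a\in A}a_i$. The next lemma restates the universal embedding in terms of sets; compare \cite{BT26}. We write $S_A=\bigcup_{x\in A}S_x$.

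\begin{lem}\label{lem:sets}
Let $X$ be finite.
\begin{enumerate}
\item For any sets $S_x$, $x\in X$, in a finite measure space, $\delta(A)=\mu(S_A)-\min_{x\in A}\mu(S_x)$ is a negative type diversity, once points whose sets agree almost everywhere are identified.
\item Every negative type diversity on $X$ has this form with $\mu$ non-atomic and all $\mu(S_x)$ equal. In that case $\delta(A)=\mu(S_A\setminus S_x)$ for every $x\in A$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first part, let $\omega_1,\dots,\omega_k$ be the atoms of the algebra generated by the $S_x$. The map $x\mapsto(\mu(S_x\cap\omega_i))_{i\le k}$ carries $\delta$ to $\dn$. For the second part, represent the points by zero sum vectors with entries in $[-C,C]$. Take $S_x=\{(i,s):-C\le s\le x_i\}$, with Lebesgue measure on each interval.
\end{proof}

\begin{lem}\label{lem:cap}
For every cut sum $\Delta$ and every $R>0$ there is a cut sum $\Delta'$ with
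\[\tfrac14\min\{\Delta,R\}\le\Delta'\le\min\{\Delta,R\}.\]
\end{lem}
\begin{proof}
Write $\Delta=\sum_Uw_U\delta_U$ and select each $U$ independently with probability $1-e^{-w_U/R}$. The selected cuts divide $X$ into cells. Let $T$ contain each cell independently with probability $1/2$, and put $\Delta'=R\,\E\,\delta_T$. A set $A$ meets more than one cell with probability $1-e^{-\Delta(A)/R}$, and it is then split by $T$ with probability at least $1/2$. The lemma follows from $\frac12\min\{s,1\}\le1-e^{-s}\le\min\{s,1\}$ for $s\ge0$.
\end{proof}

\section{The distortion of the universal diversity}\label{sec:dim}

The diversity $\dn$ gives very different values to a simplex and to its reflection. We show that an $L_1$ embedding, after averaging, gives them the same value. Averaging over a group is a classical method in embedding theory \cite{AMM}, and the observation that additivity along lines restricts the cuts is taken from \cite{CK,LR}.

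\begin{lem}\label{lem:reflect}
Let $\rho$ be a function on the finite subsets of $\Q^k$ whose restriction to every finite set is a cut sum. Suppose that $\rho(\lambda A+x)=\lambda\rho(A)$ for all $x\in\Q^k$ and all rational $\lambda>0$. Then $\rho(A)\le\rho(-A)$ for $A=\{0,e_1,\dots,e_k\}$.
\end{lem}
\begin{proof}
If $x,y,z\in\Q^k$ and $y$ lies on the segment $[x,z]$, then $\rho(\{x,z\})=\rho(\{x,y\})+\rho(\{y,z\})$. So, in a cut decomposition of $\rho$ on any set containing these three points, no cut of positive weight separates $y$ from both $x$ and $z$.

We claim that on each finite $Y\subseteq\Q^k$ the function $\rho$ is a combination of cuts made by hyperplanes. Suppose that the convex hulls of $U\subseteq Y$ and $Y\setminus U$ meet. They then share a rational point. This point can be reached from $U$ in finitely many steps, each of which takes a rational point on a segment between points already obtained. It can be reached from $Y\setminus U$ in the same way. Add all these intermediate points to $Y$, for every such $U$, and decompose $\rho$ on the enlarged set. By the previous paragraph, no cut of positive weight restricts to such a $U$. The cuts that remain have disjoint convex hulls on $Y$, which proves the claim.

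Take $Y=\{-1,\dots,m+1\}^k$, and consider a cut made by a level set of a linear function. Let $a^+$ and $a^-$ maximise and minimise this function on $A$. If the cut splits $x+A$, then it separates $x+a^+$ from $x+a^-$. Both points belong to $(x+a^++a^-)-A$, so that set is split too. The map $x\mapsto x+a^++a^-$ is an injection of $\{0,\dots,m-1\}^k$ into $\{0,\dots,m+1\}^k$. Summing over $x$ and over the cuts gives $m^k\rho(A)\le(m+2)^k\rho(-A)$. Now let $m\to\infty$.
\end{proof}

\begin{thm}\label{thm:dim}
Let $k\ge1$ and $2\le r\le\infty$. The least $c$ such that every finite $X\subseteq\R^k$ carries a cut sum $\delta_1$ with
\begin{equation}\label{eq:dim}
\dn(A)\le\delta_1(A)\le c\,\dn(A)\qquad\text{for all $A\subseteq X$ with $|A|\le r$}
\end{equation}
is $c=\min\{k,r-1\}$.
\end{thm}
\begin{proof}
Put $\kappa=\min\{k,r-1\}$. For the upper bound, pass to zero sum vectors in $\R^{k+1}$, where the $\ell_1$ diversity of $A$ is $\dn(A)+\dn(-A)$. For $a\in A$ we have $-a_i=\sum_{j\ne i}a_j\le\dn(A)-\max_{b\in A}b_i$. Maximising over $a$ and summing over $i$ gives $\dn(-A)\le k\,\dn(A)$. Summing
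\[\sum_{a\in A}a_i\le(|A|-1)\max_{a\in A}a_i+\min_{a\in A}a_i\]
over $i$ gives $\dn(-A)\le(|A|-1)\dn(A)$. Both bounds also apply to $-A$. Hence, for $|A|\le r$, the $\ell_1$ diversity lies between $(1+1/\kappa)\dn(A)$ and $(1+\kappa)\dn(A)$. The ratio of the two constants is $\kappa$.

For the lower bound we may assume $k=\kappa$, since $\R^\kappa$ embeds in $\R^k$. Suppose that $c$ is admissible. Let $\mathcal K$ be the set of functions $\rho$ on the finite subsets of $\Q^k$ which restrict to a cut sum on every finite set and satisfy \eqref{eq:dim} in place of $\delta_1$. A cut sum satisfies $\rho(A)\le\sum_{a\in A}\rho(\{a_0,a\})$ for $a_0\in A$, so its values are bounded in terms of its values on pairs. Thus $\mathcal K$ is convex and compact in the product topology, and a diagonal argument shows that it is non-empty.

The translations $\rho\mapsto\rho(\,\cdot+x)$ are commuting continuous affine maps of $\mathcal K$. By the Markov--Kakutani theorem, their common fixed points form a non-empty compact convex set. The dilations $\rho\mapsto\lambda^{-1}\rho(\lambda\,\cdot\,)$ preserve this set and commute, so they have a common fixed point $\rho$ in it. For $A=\{0,e_1,\dots,e_k\}$, Lemma~\ref{lem:reflect} gives
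\[k=\dn(A)\le\rho(A)\le\rho(-A)\le c\,\dn(-A)=c.\qedhere\]
\end{proof}

\section{A polynomial lower bound}\label{sec:lower}

Theorem~\ref{thm:dim} gives no control over the number of points, so we turn to a different construction. Let $\sigma$ be the uniform probability measure on the unit sphere of $\R^m$, and let $C(x,t)=\{y:\langle x,y\rangle\ge t\}$ be a cap on this sphere. For a quantity $f$ depending on $m$, write $f\doteq\lambda$ if $f^{2/m}\to\lambda$ as $m\to\infty$. We use the standard estimate $\sigma(C(x,t))\doteq1-t^2$ for $0<t<1$, and we assume throughout that $m$ is large. Put $C_x=C(x,\sqrt{2/3})$ and
\[p=\sigma(C_x)\doteq\tfrac13,\qquad v=\sigma(C(x,\tfrac49))\doteq\tfrac{65}{81},\qquad w=\sigma(C(x,\tfrac{23}{42}))\doteq\tfrac{1235}{1764}.\]
Note that $w/v\doteq171/196$.

\begin{lem}\label{lem:caps}
There are $\varepsilon\doteq171/196$ and $q\doteq5/9$ such that
\begin{enumerate}
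\item $\sigma\big(C_x\setminus C(y,\frac{23}{42})\big)\le\varepsilon p$ for every $y\in C_x$;
\item independent uniform points $y,z\in C_x$ satisfy $\langle y,z\rangle<\frac49$ with probability at least $q$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $y=x\cos\phi+y'\sin\phi$ and $z=x\cos\theta+z'\sin\theta$, where $y',z'$ are unit vectors orthogonal to $x$ and $\phi,\theta\in[0,\pi/2]$. Then
\[\langle y,z\rangle=\cos\phi\cos\theta+\langle y',z'\rangle\sin\phi\sin\theta.\]
If $z$ is uniform in $C_x$, then $z'$ is uniform on the equator and independent of $\theta$.

We always have $\cos\phi\cos\theta\ge\frac23$ and $\sin\phi\sin\theta\le\frac13$. So $\langle y,z\rangle<\frac{23}{42}$ forces $\langle y',z'\rangle<-\frac5{14}$, an event of probability $\doteq1-\frac{25}{196}$. This proves the first part.

In the second part, $\cos\phi$ and $\cos\theta$ tend to $\sqrt{2/3}$ in probability. Fix a small $\xi>0$. The event $\langle y',z'\rangle\le-\frac23-\xi$ has probability $\doteq1-(\frac23+\xi)^2$, and given this event $\langle y,z\rangle<\frac49$ with probability tending to one. Let $\xi$ tend to zero slowly.
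\end{proof}

We need the following case of the rearrangement inequality of Baernstein and Taylor \cite{BaT}; see also \cite[Theorem 2]{BOW}. If $U^*$ and $V^*$ are concentric caps with the same measures as $U$ and $V$, then
\begin{equation}\label{eq:BT}
\int_U\sigma(C_x\cap V)\,d\sigma(x)\le\int_{U^*}\sigma(C_x\cap V^*)\,d\sigma(x).
\end{equation}
Put $\tau=pq/2$. For a subset $V$ of the sphere, define $V^\circ=\{x:\sigma(C_x\setminus V)\le\tau\}$.

\begin{lem}\label{lem:iso}
If $\sigma(V)\le v$, then $\sigma(V^\circ)\le4p\,\sigma(V)/v$.
\end{lem}
\begin{proof}
We first show that $\sigma(V^\circ)<p$. If not, choose $U\subseteq V^\circ$ of measure $p$ and enlarge $V$ to have measure $v$. By \eqref{eq:BT}, for any point $z$ of the sphere,
\[p\tau\ge\int_U\sigma(C_x\setminus V)\,d\sigma(x)\ge\int_{C_z}\sigma\big(C_x\setminus C(z,\tfrac49)\big)\,d\sigma(x).\]
The last integral is the probability that independent uniform points $x,y,z$ satisfy $y,z\in C_x$ and $\langle y,z\rangle<\frac49$. By Lemma~\ref{lem:caps} it is at least $p^2q=2p\tau$, a contradiction.

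If $\sigma(V)=0$ then $V^\circ$ is empty. Otherwise let $W$ be the union of $t=\lfloor v/\sigma(V)\rfloor$ independent random rotations of $V$. Then $\sigma(W)\le v$, and $W^\circ$ contains the corresponding rotations of $V^\circ$. Taking expectations in the bound just proved gives $1-(1-\sigma(V^\circ))^t<p$. Hence $t\,\sigma(V^\circ)\le-\ln(1-p)\le2p$, and $t\ge v/(2\sigma(V))$.
\end{proof}

Next we replace the sphere by a random sample, as Feige and Schechtman did for {\sc Max Cut} \cite{FS}. The union bound uses the fingerprint method of Kleitman and Winston \cite{KW}. Let
\[N=\lceil m^2v/(p\tau)\rceil\doteq13,\qquad N'=\lceil m^2/\tau\rceil\doteq\tfrac{27}5,\]
and choose independent uniform points $x_1,\dots,x_N,y_1,\dots,y_{N'}$. Form a bipartite graph in which $(i,l)$ is an edge when $y_l\in C_{x_i}$. For $U\subseteq[N]$, let $\Gamma(U)\subseteq[N']$ be its set of neighbours.

\begin{lem}\label{lem:expand}
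With probability tending to one, every $U\subseteq[N]$ satisfies
\[|\Gamma(U)|\ge\frac{N'v}{24}\min\Big\{1,\frac{|U|}{pN}\Big\}.\]
\end{lem}
\begin{proof}
For non-empty $F\subseteq[N]$ let $V_F=\bigcup_{i\in F}C_{x_i}$, and call $F$ \emph{spread} if $\sigma(V_F)\ge\tau|F|$. We claim that, with probability tending to one, every spread $F$ has two properties:
\begin{enumerate}
\item[(a)] $|\Gamma(F)|\ge N'\sigma(V_F)/2$;
\item[(b)] if $\sigma(V_F)\le v$, then at most $12pN\sigma(V_F)/v$ indices $i$ have $x_i\in V_F^\circ$.
\end{enumerate}
Fix $F$, condition on the points $x_i$ with $i\in F$, and suppose that $F$ is spread. Then $|\Gamma(F)|$ is binomial with mean $N'\sigma(V_F)\ge m^2|F|$. By the Chernoff bound, (a) fails with probability at most $e^{-m^2|F|/8}$.

For (b), put $\lambda=4pN\sigma(V_F)/v\ge4m^2|F|$. By Lemma~\ref{lem:iso}, the number of $i\notin F$ with $x_i\in V_F^\circ$ is binomial with mean at most $\lambda$. It exceeds $2\lambda$ with probability at most $e^{-\lambda/3}$, and $2\lambda+|F|\le3\lambda$. There are at most $N^f=e^{O(mf)}$ sets of size $f$, so the claim follows by a union bound.

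Now let $U$ be non-empty. Build $F\subseteq U$ by adding indices one at a time, for as long as some index increases $\sigma(V_F)$ by more than $\tau$. As $p>\tau$, the final $F$ is non-empty. It is spread, and $x_i\in V_F^\circ$ for every $i\in U$. By (b), either $\sigma(V_F)>v$ or $\sigma(V_F)\ge v|U|/(12pN)$. Apply (a).
\end{proof}

\begin{thm}\label{thm:lower}
We have $D(n)\ge n^{\gamma-o(1)}$, where $\gamma=\ln(196/171)/\ln(117/5)>0.043$.
\end{thm}
\begin{proof}
Let $X$ consist of a point $o$, a point $(i,0)$ for each $i\in[N]$, and a point $(i,l)$ for each edge. Define
\[S_o=\emptyset,\qquad S_{(i,0)}=C_{x_i},\qquad S_{(i,l)}=C_{x_i}\cap C(y_l,\tfrac{23}{42}),\]
and let $\delta$ be the negative type diversity given by Lemma~\ref{lem:sets}. Identifying points is harmless here, since a cut sum on the quotient pulls back to a cut sum on $X$.

We use three kinds of subsets of $X$.
\begin{itemize}
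\item The set $B_i$ consists of all points with first coordinate $i$. By Lemma~\ref{lem:caps}, $\delta(B_i)\le\varepsilon p$.
\item For $l\in[N']$, the set $A_l$ consists of $o$ and all points with second coordinate $l$. Clearly $\delta(A_l)\le w$.
\item The random set $Q$ consists of $o$ and a uniformly chosen subset of $s=\lceil1/p\rceil\le2/p$ of the points $(i,0)$.
\end{itemize}

Averaged over both the sample and $Q$, the value of $\delta(Q)$ is $1-(1-p)^s\ge1-1/e$. As $\delta\le1$, the sample satisfies $\E_Q\,\delta(Q)\ge1/4$ with probability at least $1/2$. With probability at least $3/4$ there are at most $4NN'p$ edges. Fix a sample which has both properties and satisfies the conclusion of Lemma~\ref{lem:expand}. Then $|X|\le n_m:=1+N+4NN'p$, and $n_m\doteq117/5$.

Consider any cut $T\subseteq X$, taking the side with $o\notin T$. Let $U_0$ be the set of $i$ for which $T$ splits $B_i$, and let $U_1$ be the set of $i$ with $B_i\subseteq T$. If $T$ splits $Q$, then $Q$ contains a point $(i,0)$ with $i\in U_0\cup U_1$. Also, $T$ splits $A_l$ for every $l\in\Gamma(U_1)$. By Lemma~\ref{lem:expand},
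\[\E_Q\,\delta_T(Q)\le\frac{2|U_0|}{pN}+2\min\Big\{1,\frac{|U_1|}{pN}\Big\}\le\frac2{pN}\sum_i\delta_T(B_i)+\frac{48}{N'v}\sum_l\delta_T(A_l).\]
The outer inequality is linear in $\delta_T$, so it holds for every cut sum $\delta_1$. If $\delta\le\delta_1\le c\,\delta$, we obtain
\[\tfrac14\le c\,(2\varepsilon+48w/v).\]
Therefore $c\ge(196/171)^{m/2-o(m)}$. Given $n$, apply this with the largest $m$ such that $n_m\le n$.
\end{proof}

\section{An upper bound}\label{sec:upper}

Represent a negative type diversity by sets $S_x$ as in Lemma~\ref{lem:sets}. The obvious embedding charges $\mu(\bigcup S_x\setminus\bigcap S_x)$ for a set $A$. This can be far more than $\delta(A)$, because many similar sets may each miss a different small piece of their union. Our plan is to fill in these pieces, by adding a common core to all the sets in a cluster. The cores have to be trimmed, so that they do not enlarge other unions too much.

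We begin with the entropy inequality that controls the trimming. Conditionally independent copies are used in a similar way in the entropic Balog--Szemer\'edi--Gowers theorem \cite{Tao}, in the inequalities of \cite{ZY,Mat}, and in the lower bounds of \cite{AMS}. Entropies use natural logarithms.

\begin{lem}\label{lem:entropy}
Let $U,V,J$ be random variables with finitely many values. Given $J$, let $U'$ and $V'$ be independent, with the same conditional distributions as $U$ and $V$. Then
\[H(U,V)-H(U',V')\le\tfrac7{22}\big(I(U,V;J)-I(U;V\mid J)\big).\]
\end{lem}
\begin{proof}
The expression in brackets equals $T=H(U,V)-H(U\mid J)-H(V\mid J)$. Given $J$, take copies $U_1,U_2,\dots$ of $U$ and $V_1,V_2,\dots$ of $V$, independent of each other and of the pair $(U,V)$. Put $W=(U_1,\dots,U_a,V_1,\dots,V_b)$ and $F(a,b)=I(W;J)$. Then
\begin{align*}
F(a+1,b)-F(a,b)&=H(U\mid W)-H(U\mid J),\\
F(a,b+1)-F(a,b)&=H(V\mid W)-H(V\mid J).
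\end{align*}
Both increments are therefore non-increasing in $a$ and in $b$. By the data processing inequality,
\[H(U,V)=I(U,V;W)+H(U,V\mid W)\le F(a,b)+H(U\mid W)+H(V\mid W),\]
and so
\begin{equation}\label{eq:T}
T\le F(a+1,b)+F(a,b+1)-F(a,b).
\end{equation}
The symmetric function $f_{ab}=(F(a,b)+F(b,a))/2$ also has non-increasing increments and satisfies \eqref{eq:T}. Taking $(a,b)=(0,0)$, $(1,0)$ and $(2,2)$ gives
\begin{align*}
T&\le2f_{10},\\
T&\le f_{20}+f_{11}-f_{10},\\
T&\le f_{22}+2(f_{23}-f_{22})\le f_{21}+3(f_{21}-f_{20})\le8f_{11}-4f_{10}-3f_{20}.
\end{align*}
The last step uses $f_{21}-f_{11}\le f_{11}-f_{01}$. Adding the three lines with weights $7$, $6$ and $2$ gives $15T\le22f_{11}$. The left side of the lemma is $T-f_{11}$, so it is at most $7T/22$.
\end{proof}

\begin{lem}\label{lem:trim}
Let $B_1,\dots,B_N$ be sets in a finite non-atomic measure space, and let $\mathcal Z$ be a finite family of sets in the same space. Let $\eta>0$ and $M\ge\max\{2,\ln N\}$. Say that $Z$ \emph{captures} $j$ if $\mu(B_j\setminus Z)\le\eta$. Then there are sets $B_j'\subseteq B_j$ with $\mu(B_j\setminus B_j')\le M\eta$ such that, for every $Z\in\mathcal Z$,
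\[\mu\Big(\bigcup_{j\text{ captured by }Z}B_j'\setminus Z\Big)\le6(N/M)^{7/22}\mu(Z).\]
\end{lem}
\begin{proof}
Rescale so that $\eta=1$. If $\mu(B_j)\le M$, put $B_j'=\emptyset$ and discard $j$. Then discard every $Z$ that captures no remaining index. We may assume that some $Z$ is left, and each one has $\mu(Z)\ge M-1\ge1$. Let $\omega$ range over the atoms of positive measure $\mu_\omega$ in the algebra generated by all the given sets. Call $(\omega,Z,j)$ an \emph{error} if $Z$ captures $j$ and $\omega\subseteq B_j\setminus Z$.

\emph{A linear program.} A \emph{trimming} is a collection of numbers $b_{j\omega}\in[0,1]$, for $\omega\subseteq B_j$, with $\sum_\omega\mu_\omega(1-b_{j\omega})=M$ for each $j$. A trimming is realised by sets $B_j'$ which contain a fraction $b_{j\omega}$ of $\omega$ and are nested inside each atom. It is therefore enough to bound
\[\kappa=\min_b\max_Z\frac1{\mu(Z)}\sum_\omega\mu_\omega\max\{b_{j\omega}:(\omega,Z,j)\text{ is an error}\},\]
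where an empty maximum is zero. Assume $\kappa>0$. For fixed $b$, the maximum over $Z$ equals the maximum of $\sum\pi(\omega,Z,j)b_{j\omega}$ over all non-negative $\nu$ and $\pi$ such that $\pi$ is supported on errors and
\[\sum_Z\nu_Z\,\mu(Z)=1,\qquad\sum_j\pi(\omega,Z,j)\le\mu_\omega\nu_Z\quad\text{for all }\omega,Z.\]
By the minimax theorem, a single pair $(\nu,\pi)$ makes this sum at least $\kappa$ for every trimming.

Let $g_j(\omega)=\sum_Z\pi(\omega,Z,j)/\mu_\omega$. Consider the trimming that removes from each $B_j$ a part of measure $M$ on which $g_j$ is largest. Let $\theta_j$ be the least value of $g_j$ on that part. Scale down each $\pi(\omega,\cdot,j)$ so that $g_j$ becomes $\min\{g_j,\theta_j\}$. This does not change $\pi$ where $b_{j\omega}>0$, so its total mass is still at least $\kappa$. The index $j$ now carries mass at least $M\theta_j$. Let $(U,V,J)$ be a random error, chosen with probability proportional to the new $\pi$. Then
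\begin{equation}\label{eq:law}
\Pr(U=\omega,\,V=Z)\le\frac{\mu_\omega\nu_Z}{\kappa},\qquad\Pr(U=\omega\mid J=j)\le\frac{\mu_\omega}M.
\end{equation}

\emph{Entropy estimates.} Let $U',V'$ be as in Lemma~\ref{lem:entropy}. We have $U'\subseteq B_J$, and $V'$ captures $J$. So either $U'\subseteq V'$ or $(U',V',J)$ is an error. As $\mu(B_J\setminus V')\le1$, the second bound in \eqref{eq:law} shows that the latter event has probability at most $1/M$. On the other hand, $(U,V,J)$ is always an error. Now $I(U;V\mid J)$ is the relative entropy of $(U,V,J)$ with respect to $(U',V',J)$, so it is at least $\ln M$. Also $I(U,V;J)\le\ln N$. Lemma~\ref{lem:entropy} gives
\begin{equation}\label{eq:gap}
H(U,V)-H(U',V')\le\tfrac7{22}\ln(N/M).
\end{equation}

Put $\Lambda=\E\ln\mu_U+\E\ln\nu_V$, which is unchanged if $(U,V)$ is replaced by $(U',V')$. The first bound in \eqref{eq:law} gives $H(U,V)+\Lambda\ge\ln\kappa$.

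To bound $H(U',V')$, give the pair $(\omega,Z)$ weight $\mu_\omega\nu_Z$ if $\omega\subseteq Z$, weight $\mu_\omega\nu_Z/N$ if it occurs in an error, and weight zero otherwise. The pairs of the first kind have total weight $1$. For each $Z$, the atoms occurring with $Z$ in an error have total measure at most $N$. So the pairs of the second kind have total weight at most $\sum_Z\nu_Z\le1$. By Jensen's inequality, $H(U',V')$ plus the expected logarithm of the weight of $(U',V')$ is at most $\ln2$. Hence
\[H(U',V')+\Lambda\le\ln2+\frac{\ln N}M\le\ln(2e).\]
Together with \eqref{eq:gap}, this gives $\kappa\le2e(N/M)^{7/22}$, and $2e<6$.
\end{proof}

For the rest of the section, $(X,\delta)$ is a negative type diversity on $n\ge2$ points, represented as in the second part of Lemma~\ref{lem:sets}. Its induced metric is $d(x,y)=\mu(S_x\setminus S_y)$.

A \emph{hierarchy} is a sequence of partitions $\cP_t$ of $X$, for $t\in\mathbb Z$, such that $\cP_t$ refines $\cP_{t+1}$, the parts of $\cP_t$ have diameter at most $2^t$, and $\cP_t=\{X\}$ for large $t$. For $|A|\ge2$, let $h(A)$ be the least $t$ for which $A$ lies in one part of $\cP_t$. The next lemma is the construction of \cite{CKR,FRT}. We include the proof because we need it for sets as well as pairs.

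\begin{lem}\label{lem:frt}
There is a random hierarchy with $\E\,2^{h(A)}\le12(1+\ln n)\,\delta(A)$ whenever $|A|\ge2$.
\end{lem}
\begin{proof}
Choose a uniformly random order of $X$ and an independent uniform $\xi\in[0,1)$. Put $R_t=2^{t-2+\xi}$. At level $t$, assign each point to the first point of $X$ within distance $R_t$ of it. Two points share a part of $\cP_t$ if their assignments agree at all levels $s\ge t$. This defines a hierarchy.

List $X$ as $z_1,\dots,z_n$ in order of increasing distance from $A$. At level $t=h(A)-1$ the assignment is not constant on $A$, and $2^{h(A)}\le8R_t$. Let $z_i$ be the first point in the random order that is within distance $R_t$ of $A$. Then $z_i$ precedes $z_1,\dots,z_{i-1}$. It is not within distance $R_t$ of every point of $A$, so $R_t$ lies in the interval $I_i=[d(z_i,A),\,d(z_i,A)+\diam A]$.

For fixed $i$, the point $z_i$ precedes $z_1,\dots,z_{i-1}$ with probability $1/i$, independently of $\xi$. Moreover $\E\sum_tR_t\mathbf 1[R_t\in I_i]=\diam A/\ln2$. Sum over $i$ and use $\diam A\le\delta(A)$.
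\end{proof}

Fix a hierarchy and a point $z_P$ in each part $P$, where parts at different levels are regarded as distinct. Put
\[M=2n^{7/36},\qquad L=\lceil\log_2n\rceil.\]
Then $M\ge\max\{2,\ln n\}$, because $\ln n\le\frac{36}{7e}\,n^{7/36}$.

\begin{lem}\label{lem:cores}
There are sets $K_t(x)\subseteq\Omega$, depending only on $t$ and on the part of $\cP_t$ containing $x$, such that
\begin{enumerate}
\item[(a)] $\mu(K_t(x)\setminus S_x)\le2^t$;
\item[(b)] $\mu(S_x\setminus K_t(x))\le2LM\,2^t$;
\item[(c)] if $a>t$, $R\in\cP_a$ and $A\subseteq R$, then
\[\mu\Big(\bigcup_{x\in A}K_t(x)\setminus S_{z_R}\Big)\le4M\big(\delta(A)+2^a\big).\]
\end{enumerate}
\end{lem}
\begin{proof}
Fix $t$. Call $P\in\cP_t$ \emph{small} if $|P|\le M$, and \emph{large} otherwise. For a small part, let the core $K_P$ be $\bigcap_{x\in P}S_x$.

There are at most $n/M$ large parts. For each $a\in\{t+1,\dots,t+L\}$, apply Lemma~\ref{lem:trim} to the sets
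\[B_{P,a}=S_{z_P}\setminus S_{z_R},\qquad\text{where $P$ is large and }P\subseteq R\in\cP_a.\]
We take $\eta=2^t$, and $\mathcal Z$ is the family of all sets $S_A\setminus S_z$ with $A\subseteq X$ and $z\in X$. For a large part $P$, define
\[K_P=S_{z_P}\setminus\bigcup_{a=t+1}^{t+L}\big(B_{P,a}\setminus B_{P,a}'\big).\]
Set $K_t(x)=K_P$ for $x\in P$. Property (a) holds because $K_P\subseteq S_{z_P}$. The measure in (b) is at most $M2^t$ for a small part and at most $(1+LM)2^t$ for a large part.

For (c), let $Z=S_A\setminus S_{z_R}$, so that $\mu(Z)\le\delta(A)+2^a$. If $a>t+L$, then by (a) the measure in (c) is at most $\mu(Z)+n2^t\le\mu(Z)+2^a$.

Suppose that $a\le t+L$. A small part which meets $A$ contributes only a subset of $Z$. If a large part $P$ contains a point $x\in A$, then $B_{P,a}\setminus Z\subseteq S_{z_P}\setminus S_x$, so $Z$ captures $P$. In addition $K_P\setminus S_{z_R}\subseteq B_{P,a}'$. By Lemma~\ref{lem:trim}, the measure in (c) is at most
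\[\big(1+6(n/M^2)^{7/22}\big)\mu(Z)\le\big(1+6n^{7/36}\big)\mu(Z)\le4M\mu(Z).\qedhere\]
\end{proof}

\begin{thm}\label{thm:upper}
Every negative type diversity on $n\ge2$ points embeds into $L_1$ with distortion $O(n^{7/36}\log^3n)$.
\end{thm}
\begin{proof}
Fix a hierarchy, and let $L'=\lceil\log_2(2nLM)\rceil$, so that $L\le L'=O(\log n)$. For $\ell\in\mathbb Z$ define
\[G_x^\ell=\bigcup_{t=\ell-L'}^{\ell}K_t(x),\qquad\Delta_\ell(A)=\mu\Big(\bigcup_{x\in A}G_x^\ell\setminus\bigcap_{x\in A}G_x^\ell\Big),\]
and put
\[\Delta(A)=\sum_{\ell\in\mathbb Z}\min\{\Delta_\ell(A),2^\ell\}.\]
Let $|A|\ge2$. We bound $\Delta(A)$ from both sides.

By Lemma~\ref{lem:cores}(b) at level $\ell-L'$, we have $\mu(S_x\setminus G_x^\ell)\le2^\ell/n$. By (a), $\mu(G_x^\ell\setminus S_x)\le2^{\ell+1}$. So for any $y\in A$,
\[\Delta_\ell(A)\ge\mu\Big(\bigcup_{x\in A}G_x^\ell\Big)-\mu(G_y^\ell)\ge\delta(A)-3\cdot2^\ell.\]
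The term with $\delta(A)/8<2^\ell\le\delta(A)/4$ shows that $\Delta(A)\ge\delta(A)/8$.

For the upper bound, let $a=h(A)$ and let $R\in\cP_a$ contain $A$. The terms with $\ell<a$ sum to at most $2^a$. The terms with $\ell\ge a+L'$ vanish, since $G_x^\ell$ is then the same for all $x\in A$.

Suppose that $a\le\ell<a+L'$. The cores at levels $a,\dots,\ell$ are common to all $x\in A$. So the set measured by $\Delta_\ell(A)$ is contained in
\[\big(S_{z_R}\setminus K_a(z_R)\big)\cup\bigcup_{t=\ell-L'}^{a-1}\ \bigcup_{x\in A}\big(K_t(x)\setminus S_{z_R}\big).\]
By (b) and (c), this has measure at most $6L'M(\delta(A)+2^a)$. There are $L'$ such values of $\ell$, so
\[\tfrac18\delta(A)\le\Delta(A)\le7L'^2M\big(\delta(A)+2^{h(A)}\big).\]

Each $\Delta_\ell$ is a cut sum. Applying Lemma~\ref{lem:cap} to each term gives a cut sum between $\Delta/4$ and $\Delta$. Average this cut sum over the random hierarchy of Lemma~\ref{lem:frt}. The result is a cut sum between $\delta/32$ and $O(M\log^3n)\,\delta$.
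\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together prove \eqref{eq:main}.

\begin{cor}
For all large $n$, we have $n^{0.043}\le D(n)\le n^{0.195}$.
\end{cor}

\section{Open problems}

The main remaining problem is to find the exponent of $D(n)$. We have not shown that $\ln D(n)/\ln n$ converges, and we have no reason to expect either bound in \eqref{eq:main} to be sharp.

One step is to find the best constant in Lemma~\ref{lem:entropy}. If $7/22$ can be replaced by $\alpha$, our proof gives the exponent $\alpha/(1+2\alpha)$. The constant cannot be less than $1/4$. To see this, let $J$ be a uniform pair of symbols from a large alphabet, let $U$ reveal a random one of the two positions together with its symbol, and let $V$ reveal the other. An upper bound with exponent below $1/6$ would therefore need more than a better constant in that lemma.

Finally, Theorem~\ref{thm:dim} rests on compactness. It would be useful to know how many points of $(\R^k,\dn)$ are needed to force distortion $\Omega(k)$.

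\end{document}
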